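# Intrinsic torsion and holonomy of $p$-brane Galilean and Carrollian geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify $p$-brane Galilean and Carrollian $G$-structures by intrinsic torsion in every dimension and signature, and then refine the torsion-free class by holonomy. In place of the five classes known for generic $(p,D)$, there are in general 13 for Galilean strings and 17 for Carrollian strings. Self-duality produces further exceptions, including 29 classes for Galilean strings in six dimensions. We characterise every class geometrically and show that all are realised except four, which a Bianchi identity excludes. We then classify the holonomy algebras of torsion-free adapted connections for Galilean and Carrollian particles and strings in every dimension. In these cases Berger's criterion is necessary and sufficient. For Galilean $p$-branes with $p\geq2$ it is in general not sufficient. For every $p$ we classify the holonomy algebras containing all boosts.

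## 1 Introduction

The geometries described by a $G$-structure can be sorted in two steps. The first uses the intrinsic torsion, which obstructs the existence of a torsion-free adapted connection. The second applies when this obstruction vanishes and uses the holonomy of such a connection. In Riemannian and Lorentzian geometry the first step is empty, and the second has been completed [1–7]. In the geometries arising from non- and ultra-relativistic limits, both steps have content.

The intrinsic torsion of a Galilean structure was identified by Künzle [8]. Figueroa-O'Farrill [9] classified the resulting types for Galilean and Carrollian particles, and noticed that self-duality refines the Galilean list in five dimensions. Boost-invariant torsion constraints for strings were studied in [10], including a light-cone constraint which defines one of the classes below. More recently, Spencer cohomology and differential invariants have been studied for particles in [11].

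Our starting point is the work of Bergshoeff, Figueroa-O'Farrill, van Helden, Rosseel, Rotko and ter Veldhuis [12]. They computed the space of intrinsic torsions of a $p$-brane structure, found five classes for generic $(p,D)$ and interpreted them geometrically. They left the Galilean and Carrollian strings open. They also asked whether adapted connections of Galilean and Carrollian structures admit a Berger-like classification.

Our first result, Theorem 7, gives the intrinsic torsion classes with no restriction on dimension or signature, and decides which are realised. Besides settling the stringy cases, it corrects the count of [12] in two situations where five classes were stated. For Galilean $p$-branes with $p\geq2$ and $D=p+5$, and for Carrollian 3-branes with $D=6$, there are seven. The extra classes are exchanged by a reversal of orientation, so they appear for the connected structure group, which is the one used in [12].

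Our second result, Theorems 10 and 13, answers the holonomy question for particles and strings. The two lists are quite different. In the Galilean case *any* algebra of rotations can occur, provided it moves only directions reached by the pure boosts in the holonomy. In the Carrollian case the spatial rotations always form a Riemannian holonomy algebra, which can be coupled to the boosts only through its Kähler factors. We know of no earlier classification of these algebras. Our normal form for subalgebras follows the one used by Bérard-Bergery and Ikemakhen [5] in Lorentzian holonomy, and the coupling through the centre is the analogue of their coupled types.

Section 2 recalls the space of intrinsic torsions. Section 3 determines its submodules, interprets them and constructs examples. Section 4 treats holonomy, and Section 5 lists what remains open.

## 2 The space of intrinsic torsions

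Let $\mathbb V=\mathbb R^D$, and let $W\subset\mathbb V$ have dimension $n\geq1$ and codimension $m\geq1$. Fix inner products $\gamma$ on $W$ and $\eta$ on $\mathbb V/W$, and regard $\eta$ as a degenerate form on $\mathbb V$. Let $G$ be the identity component of the group preserving these data. After choosing a complement $V$ of $W$,
$$
G=G_0\ltimes\exp\mathfrak b,\qquad G_0=\mathrm{SO}_0(V)\times\mathrm{SO}_0(W),\qquad \mathfrak b=\operatorname{Hom}(V,W).
$$
The elements of $\mathfrak b$ are extended by zero on $W$ and called *boosts*. We write $\mathfrak g=\mathfrak g_0\ltimes\mathfrak b$ for the Lie algebra.

A *Galilean $p$-brane* structure has $m=p+1$, with $\eta$ Lorentzian and $\gamma$ Euclidean. A *Carrollian $p$-brane* structure has $n=p+1$, with $\gamma$ Lorentzian and $\eta$ Euclidean. Particles have $p=0$ and strings have $p=1$. Until Section 4 the signatures are arbitrary. A two-dimensional inner product space is called a *definite plane* or a *split plane* according to its signature.

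A $G$-structure on $M$ determines a subbundle $E\subset TM$ with metric $\gamma$, together with a metric $\eta$ and a volume form $\Omega$ on $TM/E$. Relative to an adapted coframe $\theta=\theta^V+\theta^W$, an adapted connection is a $\mathfrak g$-valued one-form $\omega$ with torsion $d\theta+\omega\wedge\theta$. The intrinsic torsion is the image of the torsion in the cokernel of
$$
\partial:\operatorname{Hom}(\mathbb V,\mathfrak g)\to\operatorname{Hom}(\wedge^2\mathbb V,\mathbb V),\qquad \partial\kappa(x,y)=\kappa(x)y-\kappa(y)x .
$$
An *intrinsic torsion class* is a $G$-submodule of $\operatorname{coker}\partial$.

For $T\in\operatorname{Hom}(\wedge^2\mathbb V,\mathbb V)$ and $w\in W$, put
$$
L_T(w;x,y)=\eta(T(w,x),y)+\eta(T(w,y),x).
$$
This tensor has two components. For $v,v'\in V$ and $w'\in W$ they are
$$
S(w)(v,v')=L_T(w;v,v'),\qquad F(w,w')(v)=L_T(w;w',v).
$$
They lie in $C_1=W^*\otimes\odot^2V^*$ and $C_2=\wedge^2W^*\otimes V^*$, respectively. The next lemma restates results of [12, §§3.7–3.8].

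**Lemma 1.** *The map $T\mapsto(S,F)$ identifies $\operatorname{coker}\partial$ with $C_1\oplus C_2$ as a $G_0$-module. The algebra $\mathfrak b$ annihilates $C_1$, and $\alpha\otimes u\in V^*\otimes W=\mathfrak b$ acts on $C_2$ by*
$$
(\alpha\otimes u)\cdot(\rho\otimes\beta)=2\,\iota_u\rho\otimes(\alpha\odot\beta).\tag{1}
$$
*On a manifold, the intrinsic torsion is $X\mapsto\mathcal L_X\eta$ for $X\in\Gamma(E)$.*

*Proof.* We have $L_{\partial\kappa}=0$, since $\mathfrak g$ preserves $\eta$ and $W$. Boost-valued $\kappa$ produce all of $\operatorname{Hom}(\wedge^2V,W)$ and $\operatorname{Hom}(W\otimes V,W)$. The maps $V\to\mathfrak{so}(V)$ and $W\to\mathfrak{so}(W)$ produce $\operatorname{Hom}(\wedge^2V,V)$ and $\operatorname{Hom}(\wedge^2W,W)$. The maps $W\to\mathfrak{so}(V)$ produce the $\eta$-skew part of $\operatorname{Hom}(W\otimes V,V)$. The remaining components of $T$ are exactly $S$ and $F$.

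The map $T\mapsto L_T$ is $G$-equivariant, and a boost $b$ acts by
$$
(b\cdot L)(w;x,y)=-L(w;bx,y)-L(w;x,by).
$$
This gives the stated action. Finally, the local connection $\omega=0$ has torsion $d\theta$, and $\mathcal L_X\theta^V=\iota_Xd\theta^V$ for $X\in\Gamma(E)$. Hence $L_{d\theta}(X;-,-)=\mathcal L_X\eta$. ∎

## 3 Intrinsic torsion classes

We first decompose $C_1$ and $C_2$ under $G_0$ and impose invariance under boosts. We then interpret the classes and decide which occur.

### 3.1 The submodules

When $V$ is a split plane we write $\eta=2\tau^+\odot\tau^-$. The factors of $C_1$ and $C_2$ decompose over $\mathbb R$ as follows.

- Each of $V^*$ and $W^*$ is irreducible, unless it is a split plane, when it is the sum of its two null lines.
- We have $\odot^2V^*=\mathbb R\eta\oplus\odot^2_0V^*$. The traceless part is zero for $m=1$, equals $\mathbb R(\tau^+)^2\oplus\mathbb R(\tau^-)^2$ for a split plane, and is otherwise irreducible.
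- The module $\wedge^2W^*$ is zero for $n=1$. It splits into self-dual and anti-self-dual forms if $n=4$ and $\det\gamma>0$, and is otherwise irreducible.

**Lemma 2.** *The $G_0$-modules $C_1$ and $C_2$ are multiplicity-free. Their irreducible summands are the tensor products of the summands just listed, with two exceptions, in each of which the product splits into two:*

1. *$W^*\otimes\odot_0^2V^*$, when $V$ and $W$ are both definite planes;*
2. *$\wedge^2W^*\otimes V^*$, when $V$ is a definite plane, $n=4$ and $\det\gamma<0$.*

*If $m\geq2$, then $C_1$ and $C_2$ have no isomorphic summands.*

*Proof.* The summands of each factor are pairwise inequivalent. They are absolutely irreducible, except for $V^*$, $\odot_0^2V^*$ and $W^*$ of a definite plane, and for $\wedge^2W^*$ with $n=4$ and $\det\gamma<0$, where $\star^2=-1$. Each of these exceptions complexifies to two inequivalent conjugate modules.

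An outer tensor product of irreducible real modules is irreducible if one factor is absolutely irreducible. If both are of complex type, it is the sum of the two inequivalent eigenspaces of the product of the complex structures. This gives the list.

For $m\geq2$, the complexified $\mathfrak{so}(V)$-modules $V^*$ and $\odot^2V^*$ share no summand. This follows from the weights when $m=2$ and from the dimensions when $m\geq3$. ∎

**Lemma 3.** *Let $\mathcal Y\subset C_2$ be a nonzero $G_0$-submodule, and let $Z\subset V^*$ be the smallest subspace with $\mathcal Y\subset\wedge^2W^*\otimes Z$. Then*
$$
\mathfrak b\cdot\mathcal Y=W^*\otimes(V^*\odot Z).
$$
*In particular $\mathfrak b\cdot\mathcal Y=C_1$, unless $V$ is a split plane and $Z=\mathbb R\tau^\pm$.*

*Proof.* The complexification of $\mathcal Y$ is a sum of products $Y_j\otimes Z_j$ of nonzero submodules, with $\sum Z_j=Z_{\mathbb C}$. By (1), the boosts map such a product onto $(\iota_WY_j)\otimes(V^*_{\mathbb C}\odot Z_j)$.

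The span $\iota_WY_j$ is all of $W^*_{\mathbb C}$. For $n=2$ this holds because $Y_j=\wedge^2W_{\mathbb C}^*$, and for $n\geq3$ because $W^*_{\mathbb C}$ is irreducible. The last assertion follows since $Z$ is a nonzero real submodule of $V^*$. ∎

For a split plane $V$, we define $F^\pm\in\wedge^2W^*$ and $a,c^\pm\in W^*$ by
$$
F=F^+\otimes\tau^-+F^-\otimes\tau^+,\qquad S=a\otimes\eta+2c^+\otimes(\tau^-)^2+2c^-\otimes(\tau^+)^2.\tag{2}
$$

**Proposition 4.** *The intrinsic torsion classes are the following.*

1. *If $V$ is not a split plane, they are the $G_0$-submodules of $C_1$, and the modules $C_1\oplus\mathcal Y$ with $\mathcal Y\subset C_2$ a nonzero $G_0$-submodule.*
2. *If $V$ is a split plane, they are defined by $F^\pm\in Y^\pm$, $c^\pm\in A^\pm$ and $a\in A^0$. Here $Y^\pm\subset\wedge^2W^*$ and $A^\pm,A^0\subset W^*$ are any $\mathfrak{so}(W)$-submodules such that, for each sign,*
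$$
Y^\pm\neq0\quad\Longrightarrow\quad A^\pm=A^0=W^*.
$$

*Proof.* We claim that every class has the form $\mathcal T=\mathcal T_1\oplus\mathcal T_2$ with $\mathcal T_i\subset C_i$. For $m\geq2$ this follows from Lemma 2. For $m=1$, either $\mathcal T\subset C_1$, or $\mathcal T\supset\mathfrak b\cdot\mathcal T=C_1$ by Lemma 3, so the claim holds again.

Since $G$ is connected, a sum of $G_0$-submodules $\mathcal T_1\oplus\mathcal T_2$ is a class precisely when $\mathfrak b\cdot\mathcal T_2\subset\mathcal T_1$. Now apply Lemma 3, noting in the split case that $V^*\odot\tau^\mp=\mathbb R\eta\oplus\mathbb R(\tau^\mp)^2$. ∎

If $C_i$ has $k_i$ irreducible summands, the number of classes in case 1 is
$$
2^{k_1}+2^{k_2}-1.\tag{3}
$$
If $W^*$ has $k$ summands and $\wedge^2W^*$ has $\ell$, the number in case 2 is
$$
2^{3k}+2^{k+1}(2^\ell-1)+(2^\ell-1)^2.\tag{4}
$$
The three terms count the classes in which none, one or both of $Y^\pm$ are nonzero.

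### 3.2 Geometric interpretation

By Lemma 1, $F(X,X')=-\eta([X,X'],-)$ for $X,X'\in\Gamma(E)$. Thus $F$ is the obstruction to the involutivity of $E$. By a *distinguished subbundle* of $E$ we mean $0$, $E$ or, if $W$ is a split plane, one of the two null line subbundles. These correspond to the annihilators of the submodules of $W^*$.

**Proposition 5.** *If $V$ is not a split plane, the classes are described by the following conditions.*

1. *No condition.*
2. *$\star F=\pm F$, when $n=4$ and $\det\gamma>0$.*
3. *$\star F=\pm JF$, when $n=4$, $\det\gamma<0$ and $V$ is a definite plane with complex structure $J$.*
4. *$E$ is involutive, $\mathcal L_X\Omega=0$ for $X\in\Gamma(E_1)$, and $\mathcal L_X\eta$ is proportional to $\eta$ for $X\in\Gamma(E_2)$. Here $E_1$ and $E_2$ are any distinguished subbundles, and the last condition is vacuous if $m=1$.*
5. *When $V$ and $W$ are both definite planes: as in 4, with the last condition replaced by complex linearity, or by antilinearity, of the traceless part of $\mathcal L_X\eta$ in $X$.*

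*If $V$ is a split plane, let $\tau^\pm$ be local null one-forms with $\eta=2\tau^+\odot\tau^-$ and $\Omega=\tau^+\wedge\tau^-$. The class $(Y^\pm,A^\pm,A^0)$ is described by the following conditions.*

- *For each sign, $d\tau^\pm|_E\in Y^\pm$.*
- *For each sign with $Y^\pm=0$, we have $\iota_X(\tau^\pm\wedge d\tau^\pm)=0$ for all $X\in E$ annihilated by $A^\pm$.*
- *If $Y^+=Y^-=0$, we have $\iota_Xd\Omega=0$ for all $X\in E$ annihilated by $A^0$.*

*Proof.* Conditions 1–3 list the nonzero submodules of $C_2$ from Lemma 2. If $F=0$, then $\mathcal L_X\eta=S(X)$ and $\mathcal L_X\Omega=\frac12\operatorname{tr}_\eta S(X)\,\Omega$. Conditions 4 and 5 therefore list the submodules of $C_1$.

In the split case, expand in an adapted coframe:
$$
d\tau^\pm=F^\pm+a^\pm\wedge\tau^\pm+c^\pm\wedge\tau^\mp+f^\pm\,\Omega.\tag{5}
$$
Computing $L_{d\theta}$ shows that $F^\pm$, $c^\pm$ and $a=a^++a^-$ are the components in (2). If $F^+=0$, then $\tau^+\wedge d\tau^+=-c^+\wedge\Omega$. If $F^-=0$, then $\tau^-\wedge d\tau^-=c^-\wedge\Omega$. If both vanish, then $d\Omega=a\wedge\Omega$. ∎

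For Galilean strings with $D\neq3,6$, the thirteen classes are therefore:

- the generic class;
- two classes with $\Omega\wedge d\tau^\pm=0$ for one sign;
- two classes with $\tau^\pm\wedge d\tau^\pm=0$ for one sign;
- eight classes in which $E$ is involutive and any subset of the equations $d\Omega=0$, $\tau^+\wedge d\tau^+=0$, $\tau^-\wedge d\tau^-=0$ is imposed.

In index notation, $F^\pm$, $c^\pm$ and $a$ are $T_{ab}{}^\pm$, $T_{a\mp}{}^\pm$ and $T_{aA}{}^A$. The equation $\tau^-\wedge d\tau^-=0$ is the constraint $T_{ab}{}^-=T_{a+}{}^-=0$ of [10]. For Carrollian strings with $D\geq4$, there is the generic class and one class for each of the sixteen pairs $(E_1,E_2)$.

### 3.3 Realisation

We call a class $\mathcal T$ *realised* if there is a $G$-structure whose intrinsic torsion lies in $\mathcal T$ everywhere and, at some point, lies in no smaller class.

**Proposition 6.** *Every class is realised, except when $V$ is a split plane and $W$ is definite of dimension four. In that case exactly four classes are not realised. They are those for which, up to exchanging the signs, $Y^+$ is the space of self-dual or of anti-self-dual forms, $Y^-=0$ and $A^-=W^*$.*

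*Proof.* Suppose that $V$ is split and $F^-$ vanishes identically. Differentiating (5) for $\tau^-$ and restricting to $E$ gives
$$
c^-\wedge F^+=0.\tag{6}
$$
A nonzero self-dual or anti-self-dual form in definite signature is nondegenerate, so wedging with it is injective on one-forms. In the four stated classes, either $F^+$ or $c^-$ therefore vanishes at each point. The torsion then lies in a smaller class at each point.

Now let $\mathcal T=\mathcal T_1\oplus\mathcal T_2$ be any other class. By Lemma 2, an element of $\mathcal T_i$ generates it under $G_0$ as soon as it has a nonzero component in each irreducible summand. We distinguish three cases.

*Case 1: $\mathcal T_2\neq0$ and $\mathcal T_1=\mathfrak b\cdot\mathcal T_2$.* Choose a generator $F$ of $\mathcal T_2$, and view it as a $V$-valued two-form using $\eta$. The equations $d\theta^W=0$ and $d\theta^V=F$ are the Maurer–Cartan equations of a two-step nilpotent group. Its left-invariant coframe has intrinsic torsion $(0,F)$, which generates $\mathcal T$.

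*Case 2: $\mathcal T_2\neq0$ and $\mathcal T_1\neq\mathfrak b\cdot\mathcal T_2$.* Then $V$ is split, and we may assume $Y^+\neq0$, $Y^-=0$ and $A^-\neq0$. We seek generators $F^+$ of $Y^+$ and $c^-$ of $A^-$ satisfying (6).

For $n=2$ any generators will do. For $n\geq3$ it suffices to find a decomposable generator of $Y^+$ and to let $c^-$ be one of its factors. If $Y^+=\wedge^2W^*$, take the wedge product of two orthonormal covectors. When $n=4$ and $\det\gamma>0$ this has both a self-dual and an anti-self-dual part. If $Y^+$ is a proper submodule, then $W$ has signature $(2,2)$, since the definite case has been excluded. We then take a totally null plane of the appropriate duality.

By (6), the equations
$$
d\theta^W=0,\qquad d\tau^+=F^+,\qquad d\tau^-=c^-\wedge\tau^+
$$
satisfy $d^2=0$. They define a Lie group whose intrinsic torsion generates $\mathcal T$.

*Case 3: $\mathcal T_2=0$.* Work near the origin of $V\times W$, with coordinates $(x,y)$ and $\theta^W=dy$. Suppose first that $\mathcal T=(A^0\otimes\eta)\oplus(A'\otimes\odot_0^2V^*)$, that $V$ is not split, and that $V$ and $W$ are not both definite planes. Choose generators $\alpha^0,\alpha'$ of $A^0,A'$ and a traceless symmetric endomorphism $P$ of $V$, nonzero if $m\geq2$. The coframe
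$$
\theta^V=\exp\big(\alpha^0(y)\,\mathrm{id}+\alpha'(y)P\big)\,dx
$$
has the constant intrinsic torsion $S=2\alpha^0\otimes\eta+2\alpha'\otimes\eta(P-,-)$, which generates $\mathcal T$.

If $V$ is split, choose generators $\alpha^0,\alpha^\pm$ of $A^0,A^\pm$ and put
$$
\tau^+=\frac{e^{\alpha^0(y)}}{1-\alpha^+(y)\alpha^-(y)}\big(dx^++\alpha^+(y)\,dx^-\big),\qquad \tau^-=dx^-+\alpha^-(y)\,dx^+.
$$
Then $\Omega=e^{\alpha^0(y)}dx^+\wedge dx^-$, so $a=\alpha^0$. Computing $\tau^\pm\wedge d\tau^\pm$ shows that $c^\pm$ is a nowhere-vanishing multiple of $\alpha^\pm$.

If both spaces are definite planes, identify them with $\mathbb C$ and put
$$
\theta^V=e^{\alpha^0(y)}(1-|\mu|^2)^{-1/2}(dx+\mu\,d\bar x),\qquad\mu=\lambda_1y+\lambda_2\bar y .
$$
The same computation, with $\theta^V$ and its conjugate in place of $\tau^\pm$, shows that the trace of $S$ is a nonzero multiple of $\alpha^0$. The traceless part is a nowhere-vanishing complex multiple of $d\mu$. Its linear and antilinear components are thus controlled independently by $\lambda_1$ and $\lambda_2$. ∎

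Evaluating (3) and (4) with Lemma 2, we arrive at our first main result.

**Theorem 7.** *For all $m,n\geq1$ and all signatures, the intrinsic torsion classes are those of Proposition 4, with the geometric meaning given in Proposition 5. Their number is as follows.*

| | $n=1$ | $W$ definite plane | $W$ split plane | $n=4$, $\det\gamma>0$ | $n=4$, $\det\gamma<0$ | $n=3$ or $n\geq5$ |
|---|---|---|---|---|---|---|
| $m=1$ | 2 | 3 | 5 | 5 | 3 | 3 |
| $V$ definite plane | 4 | 9 | 17 | 7 | 7 | 5 |
| $V$ split plane | 8 | 13 | 73 | 29 | 13 | 13 |
| $m\geq3$ | 4 | 5 | 17 | 7 | 5 | 5 |

*All are realised except when $V$ is a split plane and $W$ is definite of dimension four, as for Galilean strings in $D=6$. There exactly 25 of the 29 classes are realised.*

## 4 Holonomy

Holonomy is unrestricted if arbitrary torsion is allowed, as Hano and Ozeki observed for linear connections [13]. Indeed, let $A(t)$ be a curve spanning a subalgebra $\mathfrak h\subset\mathfrak g$. In any local adapted coframe, the connection $\omega=x^2A(x^1)\,dx^1$ has holonomy algebra $\mathfrak h$.

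A Berger-like classification therefore requires a condition on the torsion. From now on a *holonomy algebra* is that of a torsion-free adapted connection on a connected manifold. It is a subalgebra of $\mathfrak g$, defined up to conjugation in $G$.

### 4.1 Berger algebras

For a linear Lie algebra $\mathfrak h$, let $K(\mathfrak h)$ be the space of $\mathfrak h$-valued two-forms $R$ satisfying
$$
R(x,y)z+R(y,z)x+R(z,x)y=0.
$$
One calls $\mathfrak h$ a *Berger algebra* if it is spanned by the values of the elements of $K(\mathfrak h)$. By the Ambrose–Singer theorem [14], every holonomy algebra is a Berger algebra.

We use two known results; see [15] for a survey of both.

**(R)** Every Berger subalgebra $\mathfrak k$ of the orthogonal algebra of a Euclidean space is the holonomy algebra of a Riemannian metric on a ball [1–4]. The space splits orthogonally as $V_0\oplus V_1\oplus\dots\oplus V_r$, with $\mathfrak k=\mathfrak k_1\oplus\dots\oplus\mathfrak k_r$. Each $\mathfrak k_i$ is a Riemannian holonomy algebra, acting irreducibly on $V_i$ and trivially on the other summands. For $R\in K(\mathfrak k)$, we have $R(V_i,V_j)=0$ if $i\neq j$ or $i=0$, and $R(V_i,V_i)\subset\mathfrak k_i$.

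**(L)** Every Berger subalgebra of $\mathfrak{so}(1,p)$ is the holonomy algebra of a Lorentzian metric on a ball [5–7]. This is needed only in Proposition 14.

We also use the elementary fact that a map $s$ from an inner product space to its orthogonal algebra vanishes if $s(x)y=s(y)x$ for all $x,y$. For $U\subset\mathfrak b$ and $V'\subset V$, we write $UV'\subset W$ for the span of all $uv$ with $u\in U$ and $v\in V'$.

**Lemma 8.** *The $\mathfrak{so}(V)$-component $R^V$ of any $R\in K(\mathfrak g)$ vanishes when one argument lies in $W$, and it belongs to $K(\mathfrak{so}(V))$. Hence the projection to $\mathfrak{so}(V)$ of a Berger algebra is a Berger algebra.*

*Proof.* Reduce the Bianchi identity modulo $W$. With two arguments in $W$ it gives $R^V(w,w')=0$. With one it gives $R^V(w,v)v'=R^V(w,v')v$, so $R^V(w,v)=0$. With none it is the Bianchi identity on $V$. ∎

**Lemma 9.** *Consider Galilean or Carrollian particles or strings. Let $\mathfrak h\subset\mathfrak g$ be a subalgebra, let $U=\mathfrak h\cap\mathfrak b$, and let $\mathfrak l$ be the projection of $\mathfrak h$ to $\mathfrak g_0$. After conjugation by a boost,*
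$$
\mathfrak h=\{X+\varphi(X)+u\mid X\in\mathfrak l,\ u\in U\},
$$
*where $\varphi:\mathfrak l\to\mathfrak b$ is linear, vanishes on $[\mathfrak l,\mathfrak l]$ and has $\mathfrak l$-invariant values. If $\mathfrak l$ projects nontrivially to a factor $\mathfrak{so}(1,1)$ of $\mathfrak g_0$, then $\varphi=0$ and $U$ is invariant under that factor.*

*Proof.* The algebra $\mathfrak g_0$ is the sum of a compact algebra and at most one $\mathfrak{so}(1,1)$. Thus $\mathfrak l$ is reductive and its centre acts semisimply on $\mathfrak b$, so $\mathfrak b$ is a semisimple $\mathfrak l$-module.

Write $\mathfrak b=U\oplus Z_0\oplus Z_1$, where $Z_0$ is a trivial module and $Z_1$ has no invariants. Then $\mathfrak h$ is the sum of $U$ and the graph of a cocycle $\mathfrak l\to Z_0\oplus Z_1$. Since $H^1(\mathfrak l,Z_1)=0$ [16], conjugation by a boost removes the $Z_1$-component. The remaining component is $\varphi$.

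If $X\in\mathfrak l$ has a nonzero $\mathfrak{so}(1,1)$-component, its eigenvalues on $\mathfrak b$ have real parts $\pm c\neq0$. Hence $\mathfrak b$ has no invariants. Separating the two real parts splits $U$ along the two eigenspaces of $\mathfrak{so}(1,1)$. ∎

### 4.2 Galilean particles and strings

Here $m\leq2$ and $W$ is Euclidean.

**Theorem 10.** *For a subalgebra $\mathfrak h\subset\mathfrak g$ the following are equivalent.*

1. *$\mathfrak h$ is a holonomy algebra.*
2. *$\mathfrak h$ is a Berger algebra.*
3. *Up to conjugation, there is an orthogonal splitting $W=W'\oplus Q$ with $\mathfrak h=\mathfrak h'\oplus\mathfrak q$. Here $\mathfrak q\subset\mathfrak{so}(Q)$ is a Riemannian holonomy algebra, and $\mathfrak h'$ is any subalgebra of $(\mathfrak{so}(V)\oplus\mathfrak{so}(W'))\ltimes\operatorname{Hom}(V,W')$ satisfying*
$$
\mathfrak h'\,W'\subset UV,\qquad U=\mathfrak h'\cap\mathfrak b.\tag{7}
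$$

*Proof.* We already know that 1 implies 2.

*2 implies 3.* Put $\mathfrak h$ in the form of Lemma 9. The subspace $UV$ is $\mathfrak l$-invariant. Split its orthogonal complement in $W$ as $Q_0\oplus Q$, where $Q_0$ consists of the vectors annihilated by $\mathfrak l$ and $Q\perp Q_0$. Set $W'=UV\oplus Q_0$ and $\mathbb V'=V\oplus W'$.

Either $\varphi=0$, or $\mathfrak l$ acts trivially on $V$. In the second case each $\varphi(X)$ maps $V$ to $\mathfrak l$-invariant vectors of $W$, and these lie in $W'$. In both cases $\mathfrak h$ preserves $\mathbb V'$ and $Q$.

Let $R\in K(\mathfrak h)$, $x,y\in\mathbb V'$ and $q,q'\in Q$. Separating the components of the Bianchi identity in $\mathbb V'$ and $Q$ gives
$$
R(x,y)q=0,\qquad R(q,q')x=0,\qquad R(x,q)q'=R(x,q')q.
$$
The last equation forces $R(x,q)|_Q=0$. Hence $\mathfrak h=\mathfrak h'\oplus\mathfrak q$, where $\mathfrak h'$ annihilates $Q$ and $\mathfrak q\subset\mathfrak{so}(Q)$ is spanned by the values $R(q,q')$. So $\mathfrak q$ is a Berger algebra and (R) applies. Moreover $U\subset\mathfrak h'$ and $\mathfrak h'W'=\mathfrak l\,W'\subset UV$.

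*3 implies 1.* By taking a product with a Riemannian manifold, it suffices to realise $\mathfrak h'$. Let $A(t)$ be a polynomial curve spanning $\mathfrak h'$, and let $y\in W'$ be the transverse coordinate.

Suppose that $m=1$ and $V=\mathbb Re_0$. We may assume $W'\neq0$. Put
$$
\theta=e_0\,dt+dy,\qquad\omega=y^1\big(A(t)\,dt+\beta\big),
$$
where $\beta$ is the boost-valued one-form with $\beta e_0=A(t)\,dy$. By (7), $\beta$ takes values in $U$, so $\omega$ takes values in $\mathfrak h'$. The torsion is
$$
y^1\big(dt\wedge A\,dy+A\,dy\wedge dt\big)=0.
$$
Along the line $y=0$ the form $\omega$ vanishes, and the curvature on $(\partial_{y^1},\partial_t)$ is $A(t)$. The holonomy algebra is therefore $\mathfrak h'$.

Suppose that $m=2$, and choose a basis $e_1,e_2$ of $V$. Put $\mathcal A=x^2A(x^1)\,dx^1$, and let $g(x^1,x^2)\in\mathrm{GL}(V\oplus W')$ solve
$$
\partial_1g+x^2A(x^1)\,g=0,\qquad g(0,x^2)=\mathrm{id}.
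$$
Define
$$
\theta=e_1\,dx^1+ge_2\,dx^2+dy+\mathcal Ay .
$$
We have $g=\mathrm{id}$ on $x^2=0$. Near that line, $e_1$ and $ge_2$ therefore project to a basis of $V$, and $\theta$ is a coframe. The equation for $g$ gives
$$
d\theta+\mathcal A\wedge\theta=(d\mathcal A)\,y=-A(x^1)y\;dx^1\wedge dx^2 .
$$
The map $U\oplus U\to UV$ given by $(b_1,b_2)\mapsto b_1ge_2-b_2e_1$ is onto, so it has a right inverse depending smoothly on $x$. By (7), we can choose $U$-valued functions $b_1,b_2$, linear in $y$, with $b_1ge_2-b_2e_1=A(x^1)y$. Then
$$
\omega=\mathcal A+b_1\,dx^1+b_2\,dx^2
$$
is torsion-free and $\mathfrak h'$-valued. Its pull-back to $y=0$ is $\mathcal A$. This vanishes on the line $x^2=0$, where its curvature is $A(x^1)\,dx^2\wedge dx^1$. The holonomy algebra is again $\mathfrak h'$. ∎

Lemma 9 makes the list explicit. To obtain all $\mathfrak h'$, choose any subspace $U\subset\operatorname{Hom}(V,W')$, any subalgebra $\mathfrak l\subset\mathfrak{so}(V)\oplus\mathfrak{so}(UV)$ preserving $U$, and any homomorphism $\varphi$ from $\mathfrak l$ to the $\mathfrak l$-invariant elements of $\operatorname{Hom}(V,W')$.

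### 4.3 Carrollian particles and strings

Now $V$ is Euclidean and $n\leq2$. We need two lemmas in order to construct connections. For $U\subset\mathfrak b$, let
$$
U^{(1)}=\{s\in\operatorname{Hom}(V,U)\mid s(v)v'=s(v')v\ \text{ for all }v,v'\in V\}.
$$
An element $u=\alpha\otimes w\in U$ of rank one is a value of $\alpha\otimes u\in U^{(1)}$. The first lemma holds for all dimensions and signatures.

**Lemma 11.** *Let $\mathfrak h\subset\mathfrak g$ be a subalgebra and $U=\mathfrak h\cap\mathfrak b$. Let $\Sigma$ be an $m$-dimensional ball, and let $\theta$ be a coframe on $\Sigma\times W$ with $\theta^V$ pulled back from $\Sigma$. Let $\omega$ be a torsion-free $\mathfrak h$-valued connection with curvature $\mathcal R$, and let $y^1$ be a linear coordinate on $W$. Suppose that:*

1. *the connection $\omega$ modulo $U$ has holonomy algebra $\mathfrak h/U$;*
2. *on a nonempty open subset of $\Sigma\times\{0\}$, we have $\mathcal R(\partial_{y^1},X)\in U$ for all $X\in T\Sigma$;*
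3. *$U$ is spanned by the values of the elements of $U^{(1)}$, together with those values of $\mathcal R$ on vectors tangent to $\Sigma\times\{0\}$ which lie in $U$.*

*Then $\mathfrak h$ is a holonomy algebra.*

*Proof.* For any smooth $\sigma:\Sigma\to U^{(1)}$, the connection $\omega+y^1\sigma(\theta^V)$ is torsion-free. Its holonomy algebra $\mathfrak h_\sigma$ satisfies $\mathfrak h_\sigma+U=\mathfrak h$ by hypothesis 1. Since $U$ is abelian, $\mathfrak h_\sigma\cap U$ is therefore an ideal of $\mathfrak h$.

Each value of the curvature is conjugate to an element of $\mathfrak h_\sigma$ under the connected group with Lie algebra $\mathfrak h$. Consequently, every value lying in $U$ lies in $\mathfrak h_\sigma\cap U$.

Along $\Sigma\times\{0\}$ the new curvature is $\mathcal R+dy^1\wedge\sigma(\theta^V)$. Choose a basis $s_j$ of $U^{(1)}$ and distinct points $q_j$ in the open set of hypothesis 2, and arrange that $\sigma(q_j)=t\,s_j$. Then $\mathfrak h_\sigma\cap U$ contains the curvature values in hypothesis 3, as well as all
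$$
s_j(\theta^V(X))+t^{-1}\mathcal R_{q_j}(\partial_{y^1},X).
$$
For large $t$ these span $U$, so $\mathfrak h_\sigma=\mathfrak h$. ∎

Let $\mathfrak k\subset\mathfrak{so}(V)$ be a Riemannian holonomy algebra, decomposed as in (R). The commutant of $\mathfrak k_i$ on $V_i$ is $\mathbb R$, $\mathbb C$ or $\mathbb H$. If $\mathfrak k_i$ has a nonzero centre, the commutant is $\mathbb C$ and the centre is spanned by a complex structure $J_i$. We call such an index *Kähler*, and let $\chi_i:\mathfrak k\to\mathbb R$ be the coefficient of $J_i$. Every homomorphism from $\mathfrak k$ to an abelian Lie algebra has the form $\sum\chi_i\psi_i$, summed over the Kähler indices.

A $\mathfrak k$-submodule $U\subset\mathfrak b$ splits into isotypic parts $U_i\subset\operatorname{Hom}(V_i,W)$, for $0\leq i\leq r$. Put $W_i=UV_i$.

**Lemma 12.** *Let $n\leq2$ and $i\geq1$. Then $U_i$ is spanned by values of elements of $U^{(1)}$. If $i$ is Kähler, then $\rho\otimes w\in\partial\operatorname{Hom}(V_i,U_i)$ for every $w\in W_i$ and every $J_i$-invariant two-form $\rho$ on $V_i$.*

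*Proof.* The module $U_i$ is a sum of images of equivariant maps $V_i^*\to V_i^*\otimes W$. In a basis of $W$, such a map has at most two components, each in the commutant. After precomposing with the inverse of a nonzero component, it takes the form
$$
\alpha\mapsto u_\alpha=\alpha\otimes w_1+J\alpha\otimes w_2 .
$$
Here either $w_2=0$ or $J$ is a complex structure in the commutant. For Kähler $i$ we may take $J=J_i$.

If $w_2=0$, then $u_\alpha$ has rank at most one. Otherwise $\alpha\otimes u_\alpha-J\alpha\otimes u_{J\alpha}$ belongs to $U^{(1)}$ and has $u_\alpha$ among its values. This proves the first claim.

For the second, note that
$$
\partial(\alpha\otimes u_\alpha)=(\alpha\wedge J\alpha)\otimes w_2,\qquad \partial(J\alpha\otimes u_\alpha)=-(\alpha\wedge J\alpha)\otimes w_1 .
$$
The forms $\alpha\wedge J_i\alpha$ span the $J_i$-invariant two-forms, and the vectors $w_1,w_2$ of the various summands span $W_i$. ∎

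**Theorem 13.** *For Carrollian particles and strings, a subalgebra $\mathfrak h\subset\mathfrak g$ is a holonomy algebra if and only if it is a Berger algebra. Up to conjugation, these algebras are*
$$
\mathfrak h=\Big\{X+\sum_i\chi_i(X)\psi_i\ \Big|\ X\in\mathfrak k\Big\}\oplus\mathfrak z\oplus U,
$$
*where $\mathfrak k\subset\mathfrak{so}(V)$ is a Riemannian holonomy algebra, $U\subset\mathfrak b$ is a $\mathfrak k$-submodule, and one of the following holds.*

- **(a)** *$\mathfrak z=0$ and $\psi_i\in\operatorname{Hom}(V_0,W_i)$.*
- **(b)** *$n=2$, $U$ is $\mathfrak{so}(W)$-invariant, $\mathfrak z=\mathfrak{so}(W)$ and all $\psi_i=0$.*
- **(c)** *$n=2$, $U$ is $\mathfrak{so}(W)$-invariant, $\mathfrak z=0$ and $\psi_i\in\mathfrak{so}(W)$, with $\psi_i=0$ unless $W_i=W$.*

*Proof.* *Every Berger algebra is on the list.* By Lemma 8 and (R), the projection $\mathfrak k$ of $\mathfrak h$ to $\mathfrak{so}(V)$ is a Riemannian holonomy algebra. Apply Lemma 9. If $\mathfrak l=\mathfrak k$, we obtain the form (a), so far only with $\psi_i\in\operatorname{Hom}(V_0,W)$. Otherwise $\varphi=0$ and $U$ is $\mathfrak{so}(W)$-invariant. Then $\mathfrak l$ is either $\mathfrak k\oplus\mathfrak{so}(W)$, giving (b), or the graph of a homomorphism $\mathfrak k\to\mathfrak{so}(W)$, giving the form (c).

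It remains to restrict $\psi_i$ in (a) and (c). In both cases the kernel of $\mathfrak h\to\mathfrak k$ is $U$. Fix a Kähler index $i$. Since $\mathfrak h$ is Berger, there are $R\in K(\mathfrak h)$ and $x,y\in V_i$ with $\chi_i(R^V(x,y))=1$. Then
$$
R(x,y)=R^V(x,y)+\psi_i+u\qquad\text{for some }u\in U.
$$
Let $u_0$ be the $U_0$-component of $u$. For $z\in V_0\oplus W$, Lemma 8 and (R) give $R^V(y,z)=R^V(z,x)=0$, so $R(y,z)$ and $R(z,x)$ lie in $U$. The Bianchi identity yields
$$
(\psi_i+u_0)z=-R(y,z)x-R(z,x)y\in W_i .
$$
In (a), we replace $\psi_i$ by $\psi_i+u_0$, which does not change $\mathfrak h$. In (c), we take $z\in W$ and use that a nonzero element of $\mathfrak{so}(1,1)$ is invertible.

*Every algebra on the list is a holonomy algebra.* Let $\Sigma=V_0\times\Sigma_1\times\dots\times\Sigma_r$, where $\Sigma_i$ is a Riemannian ball with holonomy algebra $\mathfrak k_i$. Choose an orthonormal coframe $\theta^V$ whose Levi-Civita form $\omega^V$ is a sum of $\mathfrak k_i$-valued forms on the factors. Let $x_0$ be the coordinate on $V_0$, and put $a_i=\chi_i(\omega^V)$ for Kähler $i$. The form $da_i$ is a component of a Kähler curvature tensor, so it is $J_i$-invariant. We construct $\theta^W$ and $\omega$ on $\Sigma\times W$ in each case.

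In case (b), take the product of $\Sigma$ with a non-flat Lorentzian metric on $W$.

In case (c), put $\theta^W=dy$ and $\omega^W=\sum a_i\psi_i$. Expand $\omega^W=\sum_A\omega_A\theta^A$ in the components of $\theta^V$, and define a boost-valued one-form $\beta$ by
$$
\beta e_A=\omega_A\,dy,\qquad\text{so that}\qquad \omega^W\wedge dy+\beta\wedge\theta^V=0.\tag{8}
$$
If $\psi_i\neq0$, then $W_i=W$, and $\mathfrak{so}(W)$-invariance gives $U_i=\operatorname{Hom}(V_i,W)$. Hence $\beta$ is $U$-valued, and $\omega=\omega^V+\omega^W+\beta$ is torsion-free and $\mathfrak h$-valued.

In case (a), Lemma 12 provides $U_i$-valued one-forms $\beta_i$ along $\Sigma_i$, depending linearly on $x_0$, such that
$$
\beta_i\wedge\theta^V=-(\psi_ix_0)\,da_i .
$$
Choose a basis of $U_0$. Write its members of rank two, if any, as $u_l=\alpha_l\otimes w+\alpha_l'\otimes w'$ for $l=1,2,\dots$, where $w,w'$ is a basis of $W$. Regarding $\alpha_l$ as a constant one-form on $V_0$, put
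$$
\beta_0=\sum_l\alpha_l'(x_0)^l\,\alpha_l\otimes u_l,\qquad \omega=\omega^V+\sum_i(a_i\psi_i+\beta_i)+\beta_0,
$$
$$
\theta^W=dy+\sum_i(\psi_ix_0)\,a_i+\sum_l\frac{\alpha_l'(x_0)^{l+1}}{l+1}\,\alpha_l\otimes w' .
$$
In the torsion, the derivative of the sum over $i$ in $\theta^W$ cancels $\sum(a_i\psi_i+\beta_i)\wedge\theta^V$. The derivative of the sum over $l$ cancels $\beta_0\wedge\theta^V$. Thus $\omega$ is torsion-free. Its curvature on vectors tangent to $V_0$ is
$$
d\beta_0=\sum_l l\,\alpha_l'(x_0)^{l-1}\,(\alpha_l'\wedge\alpha_l)\otimes u_l .
$$
The terms have different degrees in $x_0$, so the values of this curvature span all the $u_l$.

We now check the hypotheses of Lemma 11. Modulo $U$, the connection is the Levi-Civita connection of $\Sigma$ in (a) and (c), and the product connection in (b). This gives hypotheses 1 and 2. In (b) and (c), the $\mathfrak{so}(1,1)$-invariant space $U$ is spanned by elements of rank one, which gives hypothesis 3. In (a), hypothesis 3 follows from Lemma 12 for $U_i$ with $i\geq1$. For $U_0$ it follows from the rank-one basis elements and the values of $d\beta_0$. ∎

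**Remark.** For particles, transposition identifies both algebras $\mathfrak g$ with the Euclidean algebra $\mathfrak{so}(D-1)\ltimes\mathbb R^{D-1}$. Both lists then take the form
$$
\mathfrak h=\mathfrak q\oplus\{X+\varphi(X)+u\mid X\in\mathfrak l,\ u\in U\},\qquad\mathbb R^{D-1}=Q\oplus Q_0\oplus U .
$$
Here $\mathfrak q\subset\mathfrak{so}(Q)$ is a Riemannian holonomy algebra and $\varphi:\mathfrak l\to Q_0$ vanishes on $[\mathfrak l,\mathfrak l]$. In the Galilean case $\mathfrak l\subset\mathfrak{so}(U)$ is arbitrary, whereas in the Carrollian case it must be a Riemannian holonomy algebra.

For $D=4$ the lists agree. They contain every subalgebra except the one-dimensional algebras of screw motions with nonzero rotation and pitch. For $D\geq5$ they differ: $\mathfrak u(1)\ltimes\mathbb C^2$, with $\mathfrak u(1)$ acting by scalars, occurs only in the Galilean list.

### 4.4 Higher branes

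For arbitrary $p$ we can classify the holonomy algebras containing all boosts.

**Proposition 14.** *For any Galilean or Carrollian $p$-brane structure group, a subalgebra $\mathfrak h\supset\mathfrak b$ is a holonomy algebra if and only if its projection $\mathfrak k$ to $\mathfrak{so}(V)$ is the holonomy algebra of a metric with the signature of $\eta$.*

*Proof.* Necessity follows from Lemma 8, (R) and (L). Conversely, write $\mathfrak h=\mathfrak l\ltimes\mathfrak b$ and $\mathfrak n=\mathfrak l\cap\mathfrak{so}(W)$. Choose a linear section $j:\mathfrak k\to\mathfrak l$ of the projection. Let $\theta^V$ and $\omega^V$ be a coframe and a $\mathfrak k$-valued Levi-Civita form with holonomy algebra $\mathfrak k$ on a ball $\Sigma$. On $\Sigma\times W$, put
$$
\theta=\theta^V+dy,\qquad \omega=j(\omega^V)+y^1\nu+\beta .
$$
Here $\nu$ is an $\mathfrak n$-valued one-form on $\Sigma$, and $\beta$ is obtained from the $\mathfrak{so}(W)$-component of $\omega$ by (8). This connection is torsion-free.

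Modulo $\mathfrak b$, its holonomy algebra projects onto $\mathfrak k$, and its curvature on $(\partial_{y^1},X)$ along $\Sigma\times\{0\}$ is $\nu(X)$. Parallel transport within $\Sigma\times\{0\}$ does not depend on $\nu$ and preserves the ideal $\mathfrak n$. We may therefore prescribe $\nu$ at finitely many points so that its transported values span $\mathfrak n$, while keeping $\nu=0$ on some open set. This gives hypotheses 1 and 2 of Lemma 11. Hypothesis 3 holds because $\mathfrak b$ is spanned by elements of rank one. ∎

The equivalence between holonomy algebras and Berger algebras in Theorem 10 does not extend beyond strings.

**Proposition 15.** *If $m\geq3$ and $n\geq16$, then $\mathfrak b$ contains a six-dimensional Berger algebra which is not a holonomy algebra.*

*Proof.* Choose vectors $w^\kappa_{ij}\in W$, for $\kappa=1,2$ and $i,j=1,2,3$, whose only linear relations are $\sum_iw^\kappa_{ii}=0$. Let $e_1,e_2,e_3$ be part of a basis of $V$, and let $Z$ be the span of $W$ and the other basis vectors. Define boosts by $u_i^\kappa e_j=w^\kappa_{ij}$ and $u^\kappa_iZ=0$, and let $U$ be their span.

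Let $R\in K(U)$ and $z\in Z$. The Bianchi identity gives $R(z,x)y=R(z,y)x$, and hence $R(z,Z)=0$. For $j\neq l$, the equation $R(z,e_j)e_l=R(z,e_l)e_j$ does not involve the third diagonal vectors $w^\kappa_{kk}$. All its coefficients must therefore vanish, so $R(z,-)=0$. The Bianchi identity on $e_1,e_2,e_3$ then says precisely that
$$
R(e_j,e_l)=c_1u^1_k+c_2u^2_k\qquad\text{for }(j,l,k)\text{ cyclic},
$$
with arbitrary constants $c_1,c_2$. Thus $U$ is a Berger algebra.

Suppose that a torsion-free connection has holonomy algebra $U$. Then $\nabla_xR\in K(U)$, with coefficients $c_\kappa(x)$ linear in $x$. The second Bianchi identity on $(z,e_j,e_l)$ gives $c_\kappa(z)=0$. On $(e_1,e_2,e_3)$ it gives $\sum_{k,\kappa}c_\kappa(e_k)u^\kappa_k=0$, so $c_\kappa(e_k)=0$. Hence $\nabla R=0$, and the holonomy algebra is spanned by the values of $R$ at one point. It then has dimension at most three, a contradiction. ∎

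## 5 Conclusions

We have determined the intrinsic torsion classes of $p$-brane Galilean and Carrollian structures for all $p$ and $D$, together with their geometric meaning and their realisability. For particles and strings we have also classified the holonomy algebras of torsion-free adapted connections, and constructed a connection for each.

For $p\geq2$, our holonomy classification covers only the algebras containing all boosts. Proposition 15 shows that a complete answer must use more than Berger's criterion. Our constructions are also local, and we have not determined which classes and holonomy algebras occur on compact manifolds or for geodesically complete connections.
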